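\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\textbf{A Short Proof of the Finiteness of Small Eigenvalues of Geometrically Finite Rank One Locally Symmetric Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Li's theorem that a geometrically finite rank one locally symmetric manifold has only finitely many small eigenvalues. The proof exhibits an explicit positive function which, outside a compact set, is a supersolution at the critical value.
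\end{abstract}

\section{Introduction}

Let $X$ be one of the hyperbolic spaces $\bb H^n_{\bb F}$, where $\bb F=\bb R,\bb C,\bb H$, or $\bb F=\bb O$ and $n=2$. We scale the metric so that the largest sectional curvature is $-1$. The volume entropy is then $\delta(X)=(n+1)\dim_{\bb R}\bb F-2$, and the spectrum of $\Delta=\operatorname{div}\nabla$ on $L^2(X)$ is $(-\infty,-\delta(X)^2/4]$. A quotient of $X$ may have further spectrum above $-\delta(X)^2/4$. For geometrically finite real hyperbolic manifolds, Lax and Phillips \cite{LP82} showed that this part of the spectrum is finite.

For the other spaces, Hamenst\"adt \cite{Ham04} obtained finiteness at any positive distance from the critical value $-\delta(X)^2/4$, and Ballmann and Polymerakis \cite{BP21} later sharpened her bound on the number of such eigenvalues. These results allow eigenvalues to accumulate at the critical value. Bunke and Olbrich \cite{BO00,BO08} ruled this out by scattering theory, with restrictions in the quaternionic and Cayley cases. The general theorem is due to Li \cite{Li20}, and our purpose is to give a simpler proof of it.

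\begin{thm}\label{thm:main}
Let $M=\Gamma\backslash X$ be a geometrically finite rank one locally symmetric manifold. The spectral subspace of $\Delta$ for the interval $[-\delta(X)^2/4,0]$ has finite dimension. In particular, the spectrum in $(-\delta(X)^2/4,0]$ is a finite set of eigenvalues, each of finite multiplicity.
\end{thm}

Put $\ell=\delta(X)/2$. It suffices to find $u>0$ with $(\Delta+\ell^2)u\leq0$ outside a compact set. Our function is
\begin{equation}\label{equ:formula}
u=u_0+\sum_{j=1}^k\chi_j\,y_j^{\ell}-\epsilon(\cosh r)^{-\ell-1/2}.
\end{equation}
Here $u_0$ has compact support, the $y_j$ are height functions of half space models, the $\chi_j$ are cutoffs, and $r$ is the distance \emph{in $M$} to a fixed point. Each $y_j^\ell$ is annihilated by $\Delta+\ell^2$, and the cutoffs create an error $O(e^{-(\ell+1)r})$. The last term is too small to destroy the positivity of $u$, but large enough to absorb this error. It is singular along the cut locus, but the singularity has the favourable sign.

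\begin{rem}
1. The theorem is stated in \cite{Li20} for the half-open interval. It is observed in \cite{BP21} that Li's argument covers the endpoint too.

2. The proof in \cite{Li20} splits the energy form by a partition of unity and proves a Lax--Phillips inequality on the pieces. It needs a smoothed neighbourhood of the convex core, estimates for the volume density along its normal geodesics, and a separate argument for cusps of non-maximal rank. None of these steps is needed here. We use only the definition of geometrical finiteness and two standard expressions for the metric of $X$.

3. Several ideas are borrowed. Localising at the cusps and near the ideal boundary is the strategy of \cite{LP82,Li20}. Barta's trick with the function $y^\ell$, and the bound $O(y)$ for the gradient of a function smooth up to the boundary, are used in \cite{Li20}. Proposition \ref{prop:criterion} is a version of a known criterion, see Piepenbrink \cite{Pie74} and Devyver \cite{Dev12}; we prove it in the form we need. Turning an approximate solution into a supersolution by subtracting a faster decaying power is a device of Agmon, used for Hardy inequalities in \cite{MMP98,LaP19}. The contribution of this note is the construction \eqref{equ:formula}, in which a single correction serves all the ends at once.
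\end{rem}

Manifolds are connected and functions are real valued. Integrals are taken against the Riemannian volume unless another measure is shown. The letters $c,C$ denote positive constants which may change from line to line.

\section{Finiteness of the spectrum}

In this section $M$ is any complete Riemannian manifold and $\lambda\geq0$. Let $H^1_0(M)$ be the closure of $C_c^\infty(M)$ in the Sobolev space $H^1(M)$. It contains the domain of the self-adjoint operator $\Delta$. For $f\in H^1_0(M)$, put
\[
E(f)=\int_M\left(\|\nabla f\|^2-\lambda f^2\right).
\]

\subsection{Barta's trick}

Let $u$ be locally Lipschitz and let $h$ be continuous. We say that $(\Delta+\lambda)u\leq h$ \emph{weakly} if
\begin{equation}\label{equ:weak}
\int_M\left(-\langle\nabla u,\nabla\phi\rangle+\lambda u\phi\right)\leq\int_M h\phi
\end{equation}
for every compactly supported Lipschitz function $\phi\geq0$. The reverse inequality is defined in the same way. For smooth $u$, these are the pointwise inequalities.

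\begin{lem}\label{lem:barta}
Suppose that $u>0$ and that $(\Delta+\lambda)u\leq h$ weakly. Put $Z=\nabla u/u$. Then every $f\in C_c^\infty(M)$ satisfies
\[
\int_M\|\nabla f-fZ\|^2\leq E(f)+\int_M\frac hu f^2.
\]
\end{lem}
\begin{proof}
Take $\phi=f^2/u$ in \eqref{equ:weak}, and note that almost everywhere
\[
\langle\nabla u,\nabla\phi\rangle=2f\langle Z,\nabla f\rangle-f^2\|Z\|^2=\|\nabla f\|^2-\|\nabla f-fZ\|^2.\qedhere
\]
\end{proof}

\subsection{A criterion for finiteness}

\begin{prop}\label{prop:criterion}
Suppose that $(\Delta+\lambda)u\leq h$ weakly, where $u>0$ is locally Lipschitz, and $h$ is continuous and nonpositive outside a compact set. Then the spectral subspace $\mathcal H$ of $\Delta$ for the interval $[-\lambda,0]$ has finite dimension.
\end{prop}
\begin{proof}
Choose a compact domain $K$ with nonempty interior and smooth (possibly empty) boundary, outside which $h\leq0$. By Lemma \ref{lem:barta},
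\[
\int_M\|\nabla f-fZ\|^2\leq E(f)+C\int_Kf^2
\]
for $f\in C_c^\infty(M)$, and hence for $f\in H^1_0(M)$ by density and Fatou's lemma. Every $f\in\mathcal H$ lies in the domain of $\Delta$ and satisfies $E(f)=-\int_M f(\Delta+\lambda)f\leq0$. Therefore
\begin{equation}\label{equ:onH}
\int_M\|\nabla f-fZ\|^2\leq C\int_Kf^2\qquad\text{for }f\in\mathcal H.
\end{equation}

If $f\in\mathcal H$ vanishes on $K$, then \eqref{equ:onH} gives $\nabla(f/u)=(\nabla f-fZ)/u=0$ on $M$. So $f/u$ is constant, and $f=0$. Thus the restriction map $\mathcal H\to L^2(K)$ is injective.

Since $Z$ is bounded on $K$, inequality \eqref{equ:onH} also gives $\|f\|_{H^1(K)}\leq C\|f\|_{L^2(K)}$ for $f\in\mathcal H$. By Rellich's theorem, the inclusion $H^1(K)\to L^2(K)$ is compact. Hence the image of $\mathcal H$ in $L^2(K)$ has a precompact unit ball, and so it has finite dimension.
\end{proof}

\section{Rank one locally symmetric manifolds}

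From now on we take $\lambda=\ell^2$ and write
\[
T=\Delta+\ell^2,\qquad m=(n-1)\dim_{\bb R}\bb F,\qquad q=\dim_{\bb R}\bb F-1,
\]
so that $2\ell=m+2q$.

\subsection{Two coordinate systems}

Let $X_I$ be the ideal boundary of $X$, and let $X_c=X\cup X_I$ carry the cone topology. We recall two standard descriptions of the metric, which hold for all four families.

\medskip
\emph{Polar coordinates.} Along a geodesic, the curvature operator on the normal space is parallel, with eigenvalues $-1$ and $-4$ of multiplicities $m$ and $q$. The volume element in polar coordinates is therefore $J(t)\,\dd t\,\dd\theta$, where
\begin{equation}\label{equ:polar}
J(t)=(\sinh t)^m\left(\tfrac12\sinh 2t\right)^q,\qquad \frac{J'(t)}{J(t)}=(m+q)\coth t+q\tanh t.
\end{equation}

\emph{The half space model} (see \cite[Section 9]{Pan89}). Given $\xi\in X_I$, the Iwasawa decomposition provides a nilpotent Lie group $N$ and a homeomorphism
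\[
X_c-\{\xi\}\simeq N\times[0,\infty),
\]
which restricts to a diffeomorphism $X\simeq N\times(0,\infty)$. We denote the coordinates by $(\nu,y)$. The horospheres at $\xi$ are the level sets of $y$, and the geodesics ending at $\xi$ are the vertical lines. There are left invariant vector fields $A_1,\dots,A_m,B_1,\dots,B_q$ on $N$ such that
\begin{equation}\label{equ:frame}
y\partial_y,\qquad yA_i,\qquad y^2B_j
\end{equation}
form an orthonormal frame of $X$. In particular $\|\nabla\log y\|=1$, and the volume element is $y^{-2\ell-1}\dd\nu\,\dd y$, with $\dd\nu$ a Haar measure. As $N$ is unimodular, the fields $A_i,B_j$ are divergence free, so
\[
\Delta=(y\partial_y)^2-2\ell\,y\partial_y+y^2\sum_iA_i^2+y^4\sum_jB_j^2.
\]
Since $(y\partial_y-\ell)(y^\ell\chi)=y^\ell\,y\partial_y\chi$, every smooth function $\chi$ satisfies
\begin{equation}\label{equ:conj}
T(y^\ell\chi)=y^{\ell+1}\Big(\partial_y\chi+y\,\partial_y^2\chi+y\sum_iA_i^2\chi+y^3\sum_jB_j^2\chi\Big).
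\end{equation}

\subsection{Discrete subgroups}

Let $\Gamma$ be a torsion free discrete group of isometries of $X$, and let $\Omega\subset X_I$ be the complement of its limit set. The action of $\Gamma$ on $X\cup\Omega$ is properly discontinuous \cite[Prop.~3.2.6]{Bow95}. Its stabilisers are thus finite, hence trivial. Put
\[
M=\Gamma\backslash X,\qquad M_c=\Gamma\backslash(X\cup\Omega).
\]
We fix a point $o\in M$, and let $r(x)=d(o,x)$ be the Riemannian distance in $M$.

\begin{rem}
Theorem \ref{thm:main} extends to groups with torsion, as in \cite{Li20}. A geometrically finite group is finitely generated \cite[Prop.~5.5.1]{Bow95}, so by Selberg's lemma it has a torsion free subgroup of finite index. This subgroup is geometrically finite, and pulling back functions embeds the spectral subspace of the orbifold in that of the finite cover.
\end{rem}

\subsection{The distance function}

The next lemma supplies the correction term in \eqref{equ:formula}. It holds for every $\Gamma$, and its proof is the classical argument for Laplacian comparison across the cut locus.

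\begin{lem}\label{lem:distance}
Let $s=\ell+\frac12$ and $a=s(s+1-q)$. The Lipschitz function $w=(\cosh r)^{-s}$ satisfies
\[
Tw\geq\Big(\frac14-\frac{a}{\cosh^2r}\Big)w\qquad\text{weakly on }M.
\]
\end{lem}
\begin{proof}
Put $F(t)=(\cosh t)^{-s}$. Then $F'=-s(\tanh t)F$, and \eqref{equ:polar} gives
\begin{equation}\label{equ:radial}
\frac{(JF')'}{J}=\Big(s^2\tanh^2t-\frac{s}{\cosh^2t}-s(m+q)-sq\tanh^2t\Big)F=\Big(s(s-2\ell)-\frac a{\cosh^2t}\Big)F.
\end{equation}

For a unit vector $\theta\in T_oM$, let $\tau(\theta)\in(0,\infty]$ be the distance to the cut point in the direction $\theta$. The map $(t,\theta)\mapsto\exp_o(t\theta)$, for $0<t<\tau(\theta)$, is a diffeomorphism onto an open subset of $M$ of full measure. On this set $r=t$. The volume element is $J(t)\,\dd t\,\dd\theta$, because $M$ is locally isometric to $X$.

Let $\phi\geq0$ be Lipschitz with compact support. We integrate by parts along each ray:
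\[
-\int_M\langle\nabla w,\nabla\phi\rangle=-\int\!\!\int_0^{\tau(\theta)}JF'\,\partial_t\phi\,\dd t\,\dd\theta\geq\int\!\!\int_0^{\tau(\theta)}(JF')'\phi\,\dd t\,\dd\theta.
\]
Indeed, the boundary term $-JF'\phi$ vanishes at $t=0$. It is nonnegative at $t=\tau(\theta)$ because $F'\leq0$, and it is absent when $\tau(\theta)=\infty$. The lemma now follows from \eqref{equ:radial} and $s(s-2\ell)+\ell^2=(s-\ell)^2=\frac14$.
\end{proof}

\section{Geometrically finite manifolds}

\subsection{Standard cusp regions}

Let $\xi\in X_I$, and let $\Pi$ be a subgroup of $\Gamma$ which is either trivial or parabolic with fixed point $\xi$. In the half space model at $\xi$, the group $\Pi$ preserves $y$ and permutes the vertical lines. Therefore
\[
P=\Pi\backslash(X_c-\{\xi\})=(\Pi\backslash N)\times[0,\infty)
\]
is a smooth manifold with boundary, on which $y$ is defined.

Suppose that an open $\Pi$-invariant subset $\widetilde W$ of $(X\cup\Omega)-\{\xi\}$ is disjoint from $\gamma\widetilde W$ for all $\gamma\in\Gamma-\Pi$. Then $W=\Pi\backslash\widetilde W$ is an open subset of both $P$ and $M_c$, with the same metric on $\{y>0\}$. We call $W$ a \emph{chart}. Since $\Gamma$ acts freely and properly discontinuously on $X\cup\Omega$, every point of $M_c-M$ lies in a chart with $\Pi$ trivial: lift it to $\Omega$, take for $\xi$ any other point of $X_I$, and take for $\widetilde W$ a small neighbourhood of the lift.

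\begin{defi}[{\cite[Section 5.1]{Bow95}, \cite[Section 5]{Li20}}]\label{def:gf}
A standard cusp region is a closed subset $O$ of $M_c$ which, for some parabolic subgroup $\Pi$ of $\Gamma$, is identified by the natural projections with a closed subset of $P$, in such a way that its interior $\mathring O$ is a chart and $P-\mathring O$ is compact.

The manifold $M$ is geometrically finite if there are finitely many standard cusp regions $O_i$ such that $M_c-\bigcup_i\mathring O_i$ is compact.
\end{defi}

Cusp regions are usually also taken to be convex, but we will not use this.

\subsection{Cutoff functions}

\begin{defi}
A cutoff is a function $\chi:P\to[0,1]$, smooth up to the boundary, such that
\begin{enumerate}
\item $\dd\chi$ has compact support in $P$;
\item $\supp\chi$ lies in a chart $W$, and is closed as a subset of $M_c$;
\item $\chi(o)=0$ if $o\in W$.
\end{enumerate}
We extend $\chi$ and $y^\ell\chi$ by zero from $W$ to $M_c$. Both are then smooth on $M$.
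\end{defi}

Each cutoff comes with its own space $P$ and its own function $y$. We never need to compare the coordinates of two charts.

\begin{lem}\label{lem:cover}
If $M$ is geometrically finite, there are cutoffs $\chi_1,\dots,\chi_k$ and a compact set $K_0\subset M$ such that at each point of $M-K_0$ some $\chi_j$ equals $1$.
\end{lem}
\begin{proof}
For each cusp region $O_i\subset P_i$ of Definition \ref{def:gf}, choose a smooth compactly supported function $\psi_i:P_i\to[0,1]$ which equals $1$ near the compact set $P_i-\mathring O_i$, and also at $o$ if $o\in\mathring O_i$. Then $1-\psi_i$ is a cutoff. One of these cutoffs equals $1$ at each point outside the compact set
\[
Q=\Big(M_c-\bigcup_i\mathring O_i\Big)\cup\bigcup_i\,(O_i\cap\supp\psi_i)\subset M_c.
\]

Each point of $Q-M$ lies in a chart with $\Pi$ trivial. A bump function in this chart gives a cutoff equal to $1$ on an open neighbourhood of the point. Finitely many such neighbourhoods cover the compact set $Q-M$. We add their cutoffs to the list, and let $K_0$ be the part of $Q$ which they leave uncovered.
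\end{proof}

\begin{lem}\label{lem:cutoff}
Let $\chi$ be a cutoff and let $v=y^\ell\chi$. Then
\begin{equation}\label{equ:cutoff}
|Tv|\leq Ce^{-(\ell+1)r}\ \text{ on }M,\qquad v\geq ce^{-\ell r}\ \text{ on }M\cap\{\chi=1\}.
\end{equation}
\end{lem}
\begin{proof}
Let $L=\supp\dd\chi$, and choose a compact set $\widetilde L\subset N\times[0,\infty)$ which projects onto $L$. On $\widetilde L$, the function $y$ and the derivatives of the lift of $\chi$ are bounded. By \eqref{equ:frame} and \eqref{equ:conj},
\begin{equation}\label{equ:local}
\|\nabla\chi\|\leq Cy,\qquad |Tv|\leq Cy^{\ell+1}\qquad\text{on }L\cap M.
\end{equation}
Both $\nabla\chi$ and $Tv$ vanish on $M-L$.

A point $(\nu,y)\in\widetilde L$ with $y>0$ is at distance $|\log y|\leq C-\log y$ from $(\nu,1)$, and these points $(\nu,1)$ stay in a compact subset of $X$. The projection $X\to M$ does not increase distances, so $r\leq C-\log y$ on $L\cap M$. Thus $y\leq Ce^{-r}$ there, and \eqref{equ:local} gives the first inequality.

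For the second, let $x\in M$ with $\chi(x)=1$, and let $\sigma:[0,r(x)]\to M$ be a unit speed geodesic from $x$ to $o$. Since $\chi(o)=0$, there is a first time $t_0\leq r(x)$ at which $\chi\circ\sigma$ vanishes. Up to this time $\sigma$ stays in the chart, where $\|\nabla\log y\|=1$, so $y(\sigma(t))\leq y(x)e^t$. By \eqref{equ:local},
\[
1\leq\int_0^{t_0}\|\nabla\chi(\sigma(t))\|\,\dd t\leq C\,y(x)\int_0^{t_0}e^t\,\dd t\leq C\,y(x)\,e^{r(x)}.
\]
Hence $v(x)=y(x)^\ell\geq ce^{-\ell r(x)}$.
\end{proof}

\subsection{The supersolution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\chi_1,\dots,\chi_k$ and $K_0$ from Lemma \ref{lem:cover}, and let $y_j$ be the height function belonging to $\chi_j$. Choose a nonnegative function $u_0\in C_c^\infty(M)$ equal to $1$ on $K_0$, and put
\[
U=u_0+\sum_{j=1}^k\chi_j\,y_j^\ell.
\]
All the terms are smooth and nonnegative, so Lemma \ref{lem:cutoff} gives constants $c_0,C_0>0$ with
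\[
U\geq c_0e^{-\ell r},\qquad TU\leq C_0e^{-(\ell+1)r}\qquad\text{on }M.
\]

Let $s=\ell+\frac12$, $a$ and $w$ be as in Lemma \ref{lem:distance}, and note that $e^{-sr}\leq w\leq2^se^{-sr}$. Fix $0<\epsilon<2^{-s}c_0$. Then $u=U-\epsilon w$ is positive and locally Lipschitz on $M$. By Lemma \ref{lem:distance}, we have $Tu\leq h$ weakly, where
\[
h=C_0e^{-(\ell+1)r}-\epsilon\Big(\frac14-\frac a{\cosh^2r}\Big)w.
\]
The function $h$ is continuous, and
\[
\frac hw\leq C_0e^{-r/2}-\frac\epsilon4+\frac{\epsilon a}{\cosh^2r},
\]
which is negative for large $r$. Since $M$ is complete, this means that $h<0$ outside a compact set. The theorem follows from Proposition \ref{prop:criterion} with $\lambda=\ell^2=\delta(X)^2/4$.
\end{proof}

\end{document}
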